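\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\ud{\,\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\Var}{\operatorname{\mathbb{V}ar}}
\newcommand{\Cov}{\operatorname{\mathbb{C}ov}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}_+}
\newcommand{\1}[1]{\mathbf{1}\{#1\}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
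\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{problem}{Open problem}

\title{Limit theorems for the convex hull of Brownian motion\\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a strong law and a central limit theorem for the perimeter length of the convex hull of Brownian motion in the hyperbolic plane. Its variance at time $t$ is $\sigma^2 t+O(1)$, and we evaluate the constant $\sigma^2=4.884\ldots$ exactly. In every dimension, we give exact formulae and explicit growth rates for the expected volume, surface area and intermediate quermassintegrals of the hull, and show that each of these functionals satisfies an almost sure invariance principle with positive variance. This answers the three open problems of Bhattacharjee, Versendaal and Wade.
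\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Hyperbolic Brownian motion}

For $d\ge2$, let $\HH^d$ be the $d$-dimensional hyperbolic space of curvature $-1$, with distance $d_\HH$ and origin $o$. Let $B=(B_t)_{t\in\RP}$ be Brownian motion on $\HH^d$, the diffusion with generator $\frac12\Delta$, started at $o$. It escapes to infinity at speed
\[ \nu:=\frac{d-1}{2}. \]
We study the geodesic convex hull $\Hh_t:=\conv B[0,t]$ of its trajectory. As in the planar theory, an important part is played by the exponential functional
\begin{equation}\label{eq:E-def}
\Ee_t:=\int_0^t\exp(2W_s-2\nu s)\ud s,\quad\text{for } t\in[0,\infty],
\end{equation}
of a standard Brownian motion $W$ on $\RR$.

\subsection{The perimeter length in the plane}

Take $d=2$, and write $L_t$ for the perimeter length of $\Hh_t$. Bhattacharjee, Versendaal and Wade~\cite[Theorem~1.3]{bvw} proved that
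\begin{equation}\label{eq:bvw}
\EE L_t=\sqrt{8\pi}\,\EE\sqrt{\Ee_t},\quad\text{and}\quad \EE L_t\sim 2t \text{ as } t\to\infty.
\end{equation}
They asked whether $L_t/t$ has a limit in law and whether that limit is constant, how $\Var L_t$ grows, and what happens for $d\ge3$. Bolotin~\cite{bolotin} has since obtained one-dimensional integral formulae for $\EE L_t$ and for the expected area in the plane. These show that $\EE L_t=2t+8\log2+o(1)$ and that the expected area grows like $4t/\pi$. Both papers treat expectations in dimension two. Our first result answers the first two questions.

\begin{theorem}\label{thm:plane}
Let $d=2$. As $t\to\infty$,
\[ \frac{L_t}{t}\to2,\ \text{a.s.},\qquad \Var L_t=\sigma^2t+O(1),\qquad\text{and}\qquad \frac{L_t-2t}{\sqrt t}\tod\mathcal N(0,\sigma^2), \]
where
\begin{equation}\label{eq:sigma}
\sigma^2=8\int_0^\pi\frac{1-\cos x}{x}\ud x-32\sum_{n=1,3,5,\ldots}\ \sum_{j=2}^\infty\frac{(-1)^j}{n(j^2n^2-1)}=4.884\ldots.
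\end{equation}
\end{theorem}

\begin{remark}
The integral in~\eqref{eq:sigma} is $1.648277\ldots$ and the double series is $0.259442\ldots$. For comparison, the perimeter $2d_\HH(o,B_t)$ of the segment from $o$ to $B_t$ is asymptotically normal with mean $t$ and variance $4t$, by~\cite[Proposition~1.1]{bvw}. So the segment accounts for neither the mean nor the fluctuations of $L_t$.
\end{remark}

\subsection{Volume and surface area in all dimensions}

Let $\omega_n:=2\pi^{n/2}/\Gamma(n/2)$ be the area of the unit sphere in $\RR^n$. For $k\in\{0,\ldots,d-1\}$, a \emph{$k$-plane} is a complete totally geodesic $k$-dimensional subspace of $\HH^d$. The $k$-planes carry an isometry-invariant measure $\mu_k$, which we normalize so that
\begin{equation}\label{eq:mu}
\mu_k\{E: d_\HH(o,E)\in\mathrm{d} r\}=\omega_d\cosh^k r\,\sinh^{d-k-1}r\ud r;
\end{equation}
see~\cite[Chapter~17]{santalo}. The \emph{quermassintegrals} of a compact convex set $K$ are, up to normalization,
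\[ Q_k(K):=\mu_k\{E:E\cap K\ne\emptyset\}. \]
Thus $Q_0$ is volume and, by Crofton's formula, $(d-1)Q_1$ is surface area. In particular $L_t=Q_1(\Hh_t)$ when $d=2$. For a ball of radius $r$, the value of $Q_k$ is $F_k(\sinh r)$, where
\[ F_k(x):=\omega_d\int_0^x(1+y^2)^{(k-1)/2}y^{d-k-1}\ud y . \]
Let $\beta$ be a standard Brownian motion in $\RR^m$, independent of $W$, and let
\[ \varrho_m:=\sup\{x\ge0: xe_1\in\conv\beta[0,1]\} \]
be the radius of its Euclidean convex hull in a fixed direction $e_1$. The next two theorems hold for all $d\ge2$ and all $k\in\{0,\ldots,d-1\}$.

\begin{theorem}\label{thm:mean}
For every $t\in\RP$,
\begin{equation}\label{eq:mean}
\EE Q_k(\Hh_t)=\EE F_k\bigl(\varrho_{d-k}\sqrt{\Ee_t}\bigr).
\end{equation}
Moreover, $\EE Q_k(\Hh_t)=c_{d,k}t+O(1)$, where
\begin{equation}\label{eq:c}
c_{d,k}:=\frac{\omega_d}{2^\nu\Gamma(\nu)}\EE\bigl[\varrho_{d-k}^{\,d-1}\bigr]\in(0,\infty).
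\end{equation}
\end{theorem}

\begin{theorem}\label{thm:fluct}
There is a constant $\sigma_{d,k}\in(0,\infty)$ such that $\Var Q_k(\Hh_t)=\sigma_{d,k}^2t+O(1)$. For every $\varepsilon>0$ there is, on an enlarged probability space, a standard real Brownian motion $\widetilde W$ such that
\begin{equation}\label{eq:asip}
Q_k(\Hh_t)=c_{d,k}t+\sigma_{d,k}\widetilde W_t+o(t^\varepsilon),\ \text{a.s., as } t\to\infty.
\end{equation}
In particular, $Q_k(\Hh_t)$ satisfies the strong law, the central limit theorem and the law of the iterated logarithm.
\end{theorem}

The moments in~\eqref{eq:c} can be read off from Euclidean results of Eldan~\cite{eldan} and Kabluchko~\cite{kab}. For $m\ge1$ and $u\in\RP$, put
\[ P_m(u):=\operatorname{Re}\biggl[\mathrm i^{-m}\sum_{j=0}^\infty\frac{(u+\mathrm i\pi/2)^{m+2j}}{(m+2j)!}\biggr], \]
so that $P_1(u)=\cosh u$, $P_2(u)=1$ and $P_3(u)=\frac\pi2-\cosh u$.

\begin{corollary}\label{cor:explicit}
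\textup{(i)} The surface area $S_t$ of $\Hh_t$ satisfies
\[ \EE S_t=\frac{2(2\pi)^\nu}{(d-1)!}\EE\bigl[\Ee_t^\nu\bigr]\ \text{ for all } t\in\RP,\quad\text{and}\quad\lim_{t\to\infty}\frac{S_t}{t}=\frac{\omega_{d-1}}{(d-2)!},\ \text{a.s.} \]
\textup{(ii)} For all $d$ and $k$,
\[ c_{d,k}=\frac{4\pi^{(d-3)/2}\,\Gamma(\frac{d-k}2)\Gamma(\frac{k+1}2)}{\Gamma(\nu)^2}\int_0^\infty\frac{P_{d-k}(u)}{\cosh^du}\ud u. \]
\textup{(iii)} In $\HH^3$ we have $\EE S_t=2\pi t$ for all $t\in\RP$, and $t^{-1}\operatorname{vol}\Hh_t\to\frac{\pi^3}{4}-2\pi$, a.s.
\end{corollary}

For $d=2$, part~(i) contains~\eqref{eq:bvw}, and part~(ii) gives $c_{2,0}=4/\pi$, in agreement with~\cite{bolotin}. In dimension three, the expected surface area equals its Euclidean counterpart~\cite{eldan} at every time.

The paper is arranged as follows. In \S\ref{sec:geometry} we collect the geometry that we need. In \S\ref{sec:rep} we express the event that $\Hh_t$ meets a given $k$-plane through a Euclidean Brownian hull, which yields~\eqref{eq:mean}. We use this in \S\ref{sec:additive} to show that $Q_k$ is nearly additive along the trajectory, and deduce Theorems~\ref{thm:mean} and~\ref{thm:fluct} in \S\ref{sec:limits}. The constant~\eqref{eq:sigma} is computed in \S\ref{sec:variance}, and Appendix~\ref{sec:exact} proves Corollary~\ref{cor:explicit}. The results of~\cite{eldan,kab} enter only in that appendix.

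\subsection{Discussion and open questions}

Some of our tools have well-known antecedents. The reduction to a Euclidean Brownian motion run with the clock $\Ee$ is the method of~\cite{bvw} for $d=2$ and $k=1$. The form we need, Lemma~\ref{lem:rep}, is a vector version of the proof of Bougerol's identity by Alili, Dufresne and Yor~\cite{ady}; see also~\cite[\S3]{my}. Deducing a central limit theorem from near-additivity is classical for the range of a transient random walk~\cite{jo}, and Mathieu and Sisto~\cite{ms} developed the idea for random walks on groups. A martingale decomposition was used by Wade and Xu~\cite{wx} to find the perimeter variance of a Euclidean walk with drift.

For hyperplanes ($k=d-1$), and so for $L_t$, the functional is subadditive along the path, and the strong law alone could be obtained from Kingman's theorem. That argument is unavailable for smaller $k$, since a $k$-plane can meet the hull of two consecutive pieces of the path while missing the hull of each.

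Our evaluation of $\sigma_{2,1}$ relies on conformal invariance. For the other constants we prove only that they are positive and finite.

\begin{problem}
Evaluate $\sigma_{d,k}$ for $(d,k)\ne(2,1)$, for instance for the area in the plane.
\end{problem}

Below, $C$ and $c$ denote positive finite constants that may change from line to line and depend only on $d$ and on the order of the moment being estimated. We write $\|\cdot\|_q$ for the $L^q(\PP)$ norm.

\section{Background on hyperbolic geometry}
\label{sec:geometry}

\subsection{The hyperboloid model}

Realize $\HH^d$ as $\{x\in\RR^{1+d}:x_0>0,\ x_0^2-x_1^2-\cdots-x_d^2=1\}$. The $k$-planes are the non-empty sections by $(k+1)$-dimensional linear subspaces. The convex hull of a compact set $S\subset\HH^d$ is compact, and is the section by the convex cone that $S$ generates. For $1\le i,j\le d$ the coordinate functions satisfy
\begin{equation}\label{eq:coords}
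\Delta x_i=d\,x_i,\quad\text{and}\quad \nabla x_i\cdot\nabla x_j=\delta_{ij}+x_ix_j.
\end{equation}
Given a $k$-plane $E$, put $m:=d-k$ and choose Lorentz coordinates in which $E=\{x_1=\cdots=x_m=0\}$. Let $\pi_E(x):=(x_1,\ldots,x_m)$. Then $|\pi_E(x)|=\sinh d_\HH(x,E)$, and the description of hulls by cones gives
\begin{equation}\label{eq:meet}
E\cap\conv S\ne\emptyset\quad\text{if and only if}\quad 0\in\conv\pi_E(S),
\end{equation}
the second hull being Euclidean.

\subsection{Two integral-geometric lemmas}

\begin{lemma}\label{lem:compare}
If $S\subset\HH^d$ is compact and connected, and $r\in(0,\infty]$, then
\[ \mu_k\{E:d_\HH(o,E)<r,\ E\cap\conv S\ne\emptyset\}\le\mu_{d-1}\{H:d_\HH(o,H)<r,\ H\cap S\ne\emptyset\}. \]
\end{lemma}

\begin{proof}
For $E\not\ni o$, let $y$ be the point of $E$ nearest to $o$, and let $H(E)$ be the hyperplane through $y$ perpendicular to the geodesic $oy$. Then $E\subseteq H(E)$, and both are at the same distance from $o$. By~\eqref{eq:mu} and rotational invariance, the image of $\mu_k$ under $E\mapsto H(E)$ has density $\tanh^{d-k-1}d_\HH(o,H)\le1$ with respect to $\mu_{d-1}$. Finally, a hyperplane that misses the connected set $S$ has $S$, and hence $\conv S$, strictly on one side.
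\end{proof}

When $d=2$ we write $\mathrm d\ell$ for $\mu_1(\mathrm d\ell)$, and $\mathrm dx$ for hyperbolic area.

\begin{lemma}\label{lem:pairs}
Let $\Phi(x,\ell,\bar\ell)$ be a measurable, isometry-invariant function of a point and two geodesics in $\HH^2$. Suppose that $\Phi\ge0$ or that $\Phi(o,\cdot,\cdot)$ is integrable. Write $J_\times(\gamma)$ for the value of $\int_{\HH^2}\Phi(x,\ell,\bar\ell)\ud x$ when $\ell$ and $\bar\ell$ cross at angle $\gamma$, and $J_\parallel(b)$ for its value when they are at distance $b>0$. Then
\[ \iint\Phi(o,\ell,\bar\ell)\ud\ell\ud\bar\ell=\pi\int_0^\pi J_\times(\gamma)\sin\gamma\ud\gamma+2\pi\int_0^\infty J_\parallel(b)\sinh b\ud b. \]
\end{lemma}

\begin{proof}
Fix $\ell_0:=\{x_2=0\}$. Let $x(y,s)$ be the point at signed distance $y$ from $\ell_0$ whose projection to $\ell_0$ has arc-length coordinate $s$; then $\mathrm dx=\cosh y\ud y\ud s$. By~\eqref{eq:mu} and invariance, the left side equals
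\[ \pi\int_\RR\cosh y\ud y\int\Phi(x(y,0),\ell_0,\bar\ell)\ud\bar\ell. \]
Identify a geodesic with its unit normals $\pm n$ on the surface $n_1^2+n_2^2-n_0^2=1$. The parametrization $n=(\sinh r,\cosh r\cos\theta,\cosh r\sin\theta)$ shows that $\mathrm d\bar\ell$ is the Lorentzian area measure. The geodesics crossing $\ell_0$ are $n=(\sin\gamma\sinh s,\sin\gamma\cosh s,\cos\gamma)$ with $\gamma\in(0,\pi)$, and there $\mathrm d\bar\ell=\sin\gamma\ud\gamma\ud s$. Almost all the others are $n=(\pm\sinh b\cosh s,\pm\sinh b\sinh s,\cosh b)$ with $b>0$, and there $\mathrm d\bar\ell=\sinh b\ud b\ud s$ for each sign. In both cases $s$ acts by translation along $\ell_0$. Translating back moves $x(y,0)$ to $x(y,-s)$, and integration over $(y,s)$ gives the claim.
\end{proof}

\section{A Euclidean representation}
\label{sec:rep}

\subsection{Meeting a fixed plane}

From now on fix $k$, and put $m:=d-k$. Let $W'$ be a standard Brownian motion in $\RR^m$, independent of $W$, and set
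\[ Y_t:=\ee^{W_t-\nu t},\qquad X_t:=\int_0^tY_s\ud W'_s,\qquad \Kk_t:=\conv X[0,t]\subset\RR^m. \]
Conditioning on $W$ shows that $X_t=\beta_{\Ee_t}$, for a standard Brownian motion $\beta$ independent of $W$.

\begin{lemma}\label{lem:rep}
Let $E$ be a $k$-plane and $z:=-\pi_E(o)$. Then $(\pi_E(B_t))_{t\in\RP}\eqd((X_t-z)/Y_t)_{t\in\RP}$. Consequently,
\[ \bigl(\1{E\cap\Hh_t\ne\emptyset}\bigr)_{t\in\RP}\eqd\bigl(\1{z\in\Kk_t}\bigr)_{t\in\RP}. \]
\end{lemma}

\begin{proof}
By~\eqref{eq:coords}, $\pi_E(B)$ solves the martingale problem on $\RR^m$ for
\[ \frac12\sum_{i,j}(\delta_{ij}+x_ix_j)\partial_i\partial_j+\frac d2\sum_ix_i\partial_i. \]
By It\^o's formula, $Z:=(X-z)/Y$ satisfies $\mathrm dZ_t=\mathrm dW'_t-Z_t\ud W_t+\frac d2Z_t\ud t$, since $\nu+\frac12=\frac d2$. This equation has Lipschitz coefficients and the same generator, so the two laws agree. Multiplying points by positive scalars does not affect whether $0$ lies in their convex hull, so~\eqref{eq:meet} gives the second claim.
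\end{proof}

The law of $\Kk$ is rotationally invariant, and $|z|=\sinh d_\HH(o,E)$. Hence, by~\eqref{eq:mu}, when we integrate such probabilities over $E$ we may replace
\begin{equation}\label{eq:weight}
\mu_k(\mathrm dE)\quad\text{by}\quad\frac{\omega_d}{\omega_m}(1+|z|^2)^{(k-1)/2}\ud z,\qquad z\in\RR^m.
\end{equation}

\subsection{Exponential functionals}

We use two classical identities. Let $\gamma_b$ have the Gamma$(b)$ law, and let $U_a$ be an independent Beta$(1,a)$ variable. Let $T_\lambda$ be exponential with rate $\lambda>0$, independent of everything else. Then
\begin{equation}\label{eq:dy}
\Ee_\infty\eqd\frac1{2\gamma_\nu},\quad\text{and}\quad\Ee_{T_\lambda}\eqd\frac{U_a}{2\gamma_{a+\nu}},\ \text{ where } a>0 \text{ solves } \lambda=2a(a+\nu).
\end{equation}
The first is due to Dufresne~\cite{dufresne} and the second to Yor~\cite[Chapter~6]{yor}. Define
\[ X^\star:=\sup_{t\ge0}|X_t|,\qquad X^\star_n:=\sup_{t\ge n}|X_t-X_n|, \]
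and let $p_k(r)$ be the probability that a given $k$-plane at distance $r$ from $o$ meets $\Hh_t$ for some~$t$.

\begin{lemma}\label{lem:tails}
For $x>0$ and $n\in\RP$, we have $\PP(X^\star\ge x)\le Cx^{-(d-1)}$ and $\EE\sqrt{X_n^\star}\le C\ee^{-n/8}$. The function $p_k$ is non-increasing, and $p_k(r)\le C\ee^{-(d-1)r}$. In particular,
\begin{equation}\label{eq:pk}
\int_{d_\HH(o,E)\le r}p_k(d_\HH(o,E))\,\mu_k(\mathrm dE)\le C(1+r),\qquad\int p_k(d_\HH(o,E))^2\,\mu_k(\mathrm dE)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By scaling, $X^\star\eqd\sqrt{\Ee_\infty}\sup_{s\le1}|\beta_s|$. The tail bound follows from~\eqref{eq:dy} and $\PP(\gamma_\nu\le y)\le Cy^\nu$, and it implies $\EE\sqrt{X^\star}<\infty$. Next, $X_n^\star$ is the product of $Y_n$ and an independent copy of $X^\star$, and $\EE\sqrt{Y_n}=\ee^{n/8-\nu n/2}\le\ee^{-n/8}$. Finally, $p_k(r)=\PP(e_1\sinh r\in\bigcup_t\Kk_t)$ by Lemma~\ref{lem:rep}. This is non-increasing in $r$ and at most $\PP(X^\star\ge\sinh r)$. The density in~\eqref{eq:mu} is at most $C\ee^{(d-1)r}$, which gives~\eqref{eq:pk}.
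\end{proof}

\subsection{The expectation}

\begin{proposition}\label{prop:mean}
Identity~\eqref{eq:mean} holds, both sides are finite, and $\lim_{\lambda\to0}\lambda\EE Q_k(\Hh_{T_\lambda})=c_{d,k}$.
\end{proposition}

\begin{proof}
By scaling, $\PP(z\in\Kk_t)=\PP(|z|\le\varrho_m\sqrt{\Ee_t})$. Integrating against~\eqref{eq:weight} gives~\eqref{eq:mean}. The variables $\varrho_m\le\sup_{s\le1}|\beta_s|$ and $\Ee_t$, for $t<\infty$, have all moments, so the expectation is finite. Also $\varrho_m>0$ with positive probability, since $\conv\beta[0,1]$ has positive expected volume.

We have $F_k(x)=\frac{\omega_d}{2\nu}x^{2\nu}+O(1+x^{2\nu-1/2})$, and $\EE\Ee_\infty^{\nu-1/4}<\infty$ by~\eqref{eq:dy}. Hence, uniformly in $t$,
\[ \EE Q_k(\Hh_t)=\frac{\omega_d}{2\nu}\EE[\varrho_m^{2\nu}]\EE[\Ee_t^\nu]+O(1). \]
By~\eqref{eq:dy} again,
\[ \EE\bigl[\Ee_{T_\lambda}^\nu\bigr]=2^{-\nu}\frac{\Gamma(1+\nu)\Gamma(1+a)}{\Gamma(1+a+\nu)}\cdot\frac{\Gamma(a)}{\Gamma(a+\nu)}=\frac{2^{1-\nu}\Gamma(1+\nu)}{\lambda}\Bigl(\frac{\Gamma(1+a)}{\Gamma(a+\nu)}\Bigr)^2. \]
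As $\lambda\to0$ we have $a\to0$, so $\lambda\EE[\Ee_{T_\lambda}^\nu]\to2^{1-\nu}\nu/\Gamma(\nu)$, and the limit follows.
\end{proof}

\section{Approximate additivity}
\label{sec:additive}

\subsection{Overview}

We extend $B$ to negative times by the usual frame bundle construction (see e.g.~\cite{hsu}). Let $(w_t)_{t\in\RR}$ be a two-sided standard Brownian motion in $\RR^d$. Let $(g_t)_{t\in\RR}$ solve the Stratonovich equation $\mathrm dg_t=\sum_ig_tA_i\circ\mathrm dw^i_t$ in the isometry group, with $g_0$ the identity, where $A_i$ generates translation along the $i$th axis through $o$. Put $B_t:=g_to$. For each $u\in\RR$, the processes
\[ (g_u^{-1}B_{u+t})_{t\in\RP}\quad\text{and}\quad(g_u^{-1}B_{u-t})_{t\in\RP} \]
are independent hyperbolic Brownian motions from $o$, driven by the increments of $w$ after and before time $u$. Consequently
\[ Q[u,v]:=Q_k(\conv B[u,v]) \]
is a function of the increments of $w$ on $[u,v]$, and this family is stationary under time shifts. For $s,t\in\RP$, define the \emph{defect}
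\[ D(s,t):=Q[-s,t]-Q[-s,0]-Q[0,t]. \]
The main estimate says that the defect depends essentially only on the path near time $0$.

\begin{proposition}\label{prop:defect}
For every $q\ge1$ there are constants $C,c$ such that, for all $s\in\RP$ and $0\le n\le t$,
\[ \|D(s,t)-D(s,n)\|_q=\|D(t,s)-D(n,s)\|_q\le C\ee^{-cn}. \]
Since $D(s,0)=0$, it follows that $\sup_{s,t}\|D(s,t)\|_q<\infty$.
\end{proposition}

We split the planes according to their distance from $o$. On each shell we prove an exponentially small bound on the first moment and a polynomial bound on all moments, and then interpolate.

\subsection{Two preliminary estimates}

Let $\BB$ be the closed unit ball of $\RR^m$, and write $|\cdot|$ also for Lebesgue measure.

\begin{lemma}\label{lem:steiner}
If $K\subset\RR^m$ is compact and convex, $0\in K$, $\rho>0$ and $\eta\ge0$, then
\[ \bigl|\rho\BB\cap((K+\eta\BB)\setminus K)\bigr|\le C\rho^{m-1/2}\eta^{1/2}. \]
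\end{lemma}

\begin{proof}
This is trivial if $\eta\ge\rho$, so let $\eta<\rho$. The nearest-point projection onto $K$ is $1$-Lipschitz and fixes $0$, so it maps $\rho\BB$ into $K':=K\cap\rho\BB$. The set in question is therefore contained in $(K'+\eta\BB)\setminus K'$. By Steiner's formula and monotonicity of intrinsic volumes, its measure is at most $|\BB|((\rho+\eta)^m-\rho^m)\le C\rho^{m-1}\eta$.
\end{proof}

For a hyperplane $H$, let $\tau_H:=\inf\{t\ge0:B_t\in H\}$. For $r>0$ put
\[ N_r:=\mu_{d-1}\{H:d_\HH(o,H)<r,\ \tau_H<\infty\}. \]

\begin{lemma}\label{lem:kac}
For every $q\ge1$, we have $\|N_r\|_q\le C(1+r)$, and $\|Q[0,t]\|_q<\infty$ for all $t\in\RP$.
\end{lemma}

\begin{proof}
We use the argument behind Kac's moment formula. Let $q$ be an integer and $\mathcal A:=\{H:d_\HH(o,H)<r\}$. Order the hitting times, and apply the strong Markov property successively at $\tau_{H_{q-1}},\ldots,\tau_{H_1}$, to get
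\[ \EE N_r^q\le q!\int_{\mathcal A^q}\PP(\tau_{H_1}\le\cdots\le\tau_{H_q}<\infty)\ud\mu_{d-1}^{\otimes q}\le q!\Bigl(\sup_{x}\int_{\mathcal A}p_{d-1}(d_\HH(x,H))\,\mu_{d-1}(\mathrm dH)\Bigr)^q. \]
The set $\{H:d_\HH(x,H)<r\}$ has the same measure as $\mathcal A$, and $p_{d-1}$ is non-increasing. So replacing $\mathcal A$ by this set can only increase the last integral, which is then at most $C(1+r)$ by~\eqref{eq:pk}.

The same argument, with all hyperplanes and time horizon $t$, gives
\[ \EE[Q_{d-1}(\Hh_t)^q]\le q!(\EE Q_{d-1}(\Hh_t))^q, \]
which is finite by Proposition~\ref{prop:mean}. Finally, $Q_k(\Hh_t)\le Q_{d-1}(\Hh_t)$ by Lemma~\ref{lem:compare}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:defect}}

The two norms are equal by the symmetry $t\mapsto-t$. Write $I_{u,v}(E):=\1{E\cap\conv B[u,v]\ne\emptyset}$ and $\psi_{s,t}:=I_{-s,t}-I_{-s,0}-I_{0,t}$, so that $D(s,t)=\int\psi_{s,t}\ud\mu_k$. For integers $j\ge0$, let
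\[ \mathcal A_j:=\{E:j\le d_\HH(o,E)<j+1\},\qquad V_j:=\int_{\mathcal A_j}|\psi_{s,t}-\psi_{s,n}|\ud\mu_k,\qquad\rho:=\ee^{j+1}. \]
Let $\bar X$, $\bar\Kk$ be an independent copy of $X$, $\Kk$. Apply the first part of Lemma~\ref{lem:rep} to both halves of the path, and use~\eqref{eq:meet}. Jointly in $s$ and $t$, the variables $\psi_{s,t}(E)$ have the same law as
\[ \1{z\in\conv(\Kk_t\cup\bar\Kk_s)}-\1{z\in\bar\Kk_s}-\1{z\in\Kk_t}. \]
The shell $\mathcal A_j$ corresponds to $\sinh j\le|z|<\sinh(j+1)<\rho$, and there the weight~\eqref{eq:weight} is at most $C\rho^{k-1}$. Recall that $k+m=d$.

\emph{Distant planes.} By symmetry, consider the event $\bar X^\star\le X^\star$. If the last display is non-zero, then $|z|\le X^\star$, and $z$ lies in $\bar X^\star\BB$ or in $(\Kk_t+\bar X^\star\BB)\setminus\Kk_t$. Lemma~\ref{lem:steiner}, with $K=\{0\}$ and with $K=\Kk_t$, together with independence and Lemma~\ref{lem:tails}, gives
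\[ \EE\int_{\mathcal A_j}|\psi_{s,t}|\ud\mu_k\le C\rho^{d-3/2}\,\PP(X^\star\ge\sinh j)\,\EE\sqrt{\bar X^\star}\le C\rho^{-1/2}. \]
The same bound holds for $\psi_{s,n}$, so $\EE V_j\le C\ee^{-j/2}$.

\emph{Late times.} We have $\Kk_n\subseteq\Kk_t\subseteq\Kk_n+X_n^\star\BB$, and the same inclusions hold for $\conv(\Kk_n\cup\bar\Kk_s)$ and $\conv(\Kk_t\cup\bar\Kk_s)$. Lemmas~\ref{lem:steiner} and~\ref{lem:tails} give
\[ \EE V_j\le C\rho^{d-3/2}\EE\sqrt{X_n^\star}\le C\ee^{dj-n/8}. \]
Taking the geometric mean of the two bounds, with weight $1/(4d+2)$ on the second, we obtain
\begin{equation}\label{eq:first-moment}
\EE V_j\le C\ee^{-j/4-cn}.
\end{equation}

\emph{Higher moments.} Both $|\psi_{s,t}|$ and $|\psi_{s,n}|$ are at most $I_{-s,t}$. By Lemma~\ref{lem:compare}, $V_j\le2(N_{j+1}+\bar N_{j+1})$, where $\bar N$ is defined from the backward path. Hence $\|V_j\|_{2q-1}\le C(1+j)$ by Lemma~\ref{lem:kac}. The Cauchy--Schwarz inequality and~\eqref{eq:first-moment} now give
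\[ \EE V_j^q\le(\EE V_j)^{1/2}(\EE V_j^{2q-1})^{1/2}\le C(1+j)^q\ee^{-j/8-cn/2}. \]
Since $|D(s,t)-D(s,n)|\le\sum_jV_j$, Minkowski's inequality completes the proof. \qed

\section{Limit theorems}
\label{sec:limits}

Write $M(t):=\EE Q[0,t]$ and $V(t):=\Var Q[0,t]$. Splitting $[0,t]$ into unit intervals and using Proposition~\ref{prop:defect} and Lemma~\ref{lem:kac}, we get $\|Q[0,t]\|_q\le C(1+t)$.

We use the following elementary fact. If $f:\RP\to\RR$ is locally bounded and $|f(s+t)-f(s)-f(t)|\le C$ for all $s,t$, then $f(t)=\alpha t+O(1)$ for some $\alpha$. Indeed, $\lim_n2^{-n}f(2^nt)$ exists, lies within $C$ of $f(t)$, and is additive and locally bounded in $t$, hence linear.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Since $M(s+t)-M(s)-M(t)=\EE D(s,t)$ is bounded, $M(t)=\alpha t+O(1)$. Then $\lambda\EE M(T_\lambda)\to\alpha$ as $\lambda\to0$. Proposition~\ref{prop:mean} gives $\alpha=c_{d,k}$, as well as~\eqref{eq:mean}.
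\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
\emph{Step 1: the variance is linear.} By independence,
\[ V(s+t)-V(s)-V(t)=\Var D(s,t)+2\Cov(Q[0,t],D(s,t))+2\Cov(Q[-s,0],D(s,t)). \]
Put $t_n:=t\wedge n$ and $D_n:=D(s,t_n)-D(s,t_{n-1})$. Then $D(s,t)=\sum_{n\ge1}D_n$ and $\|D_n\|_2\le C\ee^{-cn}$. The variable $Q[t_n,t]$ is independent of $D_n$. Also $Q[0,t]-Q[t_n,t]$ is the sum of $Q[0,t_n]$ and a defect, so its $L^2$ norm is at most $Cn$. Therefore
\[ |\Cov(Q[0,t],D(s,t))|\le C\sum_{n\ge1}n\ee^{-cn}<\infty. \]
The other covariance is bounded by symmetry. Hence $V(t)=\sigma_{d,k}^2t+O(1)$ for some $\sigma_{d,k}\ge0$.

\emph{Step 2: the constant is positive.} Fix integers $0\le i<n$, and let $\mathcal G_i$ be generated by the increments of $w$ on $[i,i+1]$. Let $K_-$, $K_0$, $K_+$ be the images under $g_i^{-1}$ of the hulls of $B[0,i]$, $B[i,i+1]$, $B[i+1,n]$. Then $K_0$ is $\mathcal G_i$-measurable. Given $\mathcal G_i$, the sets $K_-$ and $K_+$ are hulls of independent Brownian motions started at points of $K_0$. By Bonferroni's inequality,
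\[ Q[0,n]\ge Q_k(K_-)+Q_k(K_0)+Q_k(K_+)-\sum_{\{K,K'\}}\mu_k\{E:E\text{ meets both }K\text{ and }K'\}, \]
where the sum is over the three pairs.

Let $G_i$ be the event that $K_0$ contains the ball of radius $r$ about $o$ and is contained in the ball of radius $r+1$. Its probability does not depend on $i$. It is positive by the support theorem~\cite{sv}, applied to a smooth path from $o$ that stays in the ball of radius $r+\frac12$ and is sufficiently dense in its boundary sphere.

On $G_i$, a plane meeting $K_0$ is within distance $2r+2$ of both starting points. So by~\eqref{eq:pk}, the two terms of the sum that involve $K_0$ have conditional expectation at most $C(1+r)$. The third has conditional expectation at most $C$, by conditional independence, the Cauchy--Schwarz inequality and~\eqref{eq:pk}. Also $M(i)+M(n-i-1)\ge M(n)-C$. Thus
\[ \EE(Q[0,n]\mid\mathcal G_i)-M(n)\ge F_k(\sinh r)-C(1+r),\quad\text{on }G_i. \]
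As $F_k(\sinh r)$ grows exponentially, we may fix $r$ so that the right side is at least $1$. The $\mathcal G_i$ are independent, so Bessel's inequality gives
\[ V(n)\ge\sum_{i=0}^{n-1}\Var\EE(Q[0,n]\mid\mathcal G_i)\ge n\PP(G_0). \]
Hence $\sigma_{d,k}>0$.

\emph{Step 3: the invariance principle.} We use a theorem of Berkes, Liu and Wu~\cite[Corollary~2.1]{blw}, in the following special case. Let $\xi_i=G(\ldots,\zeta_{i-1},\zeta_i)$ with $\zeta_i$ i.i.d., and suppose that $\xi_i\in L^q$ for some $q>4$. Suppose that replacing $\zeta_0$ by an independent copy changes $\xi_n$ by $O(\ee^{-cn})$ in $L^q$. Then, on an enlarged probability space, there is a standard Brownian motion $\widetilde W$ with
\[ \sum_{i=1}^n(\xi_i-\EE\xi_i)=\varsigma\widetilde W_n+o(n^{1/q}),\ \text{a.s.},\quad\text{where }\varsigma^2=\lim_{n\to\infty}\frac1n\Var\sum_{i=1}^n\xi_i. \]

Let $\zeta_i$ be the increment path of $w$ on $[i-1,i]$, which can be coded measurably by a real number. For integers $s\ge0$ put
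\[ \xi_i^{(s)}:=Q[i-1-s,i]-Q[i-1-s,i-1]. \]
This is a time shift of $Q[0,1]+D(s,1)$, and depends only on $\zeta_{i-s},\ldots,\zeta_i$. By Proposition~\ref{prop:defect} it converges as $s\to\infty$, in every $L^q$, to a limit $\xi_i$ with $\|\xi_i-\xi_i^{(s)}\|_q\le C\ee^{-cs}$. Since $\xi_n^{(n-1)}$ does not involve $\zeta_0$, the hypotheses above hold for every $q>4$. Telescoping gives
\[ \sum_{i=1}^n\xi_i=\lim_{s\to\infty}\bigl(Q[-s,n]-Q[-s,0]\bigr)=Q[0,n]+D(\infty,n), \]
where $D(\infty,n):=\lim_sD(s,n)$ is bounded in every $L^q$, uniformly in $n$. It follows that $\EE\xi_i=c_{d,k}$, that $\varsigma=\sigma_{d,k}$, and, by the Borel--Cantelli lemma, that $D(\infty,n)=o(n^\varepsilon)$, a.s. Taking $q>1/\varepsilon$ proves~\eqref{eq:asip} at integer times. It extends to all times because $Q[0,t]$ is non-decreasing in $t$ and the oscillation of $\widetilde W$ on $[n,n+1]$ is $o(n^\varepsilon)$, a.s.
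\end{proof}

\section{The variance of the perimeter in the plane}
\label{sec:variance}

In this section $d=2$ and $k=1$. Since $\varrho_1$ is the maximum of a real Brownian motion on $[0,1]$, we have $\EE\varrho_1=\sqrt{2/\pi}$ and $c_{2,1}=2$. By Theorem~\ref{thm:fluct}, it remains only to show that $\sigma^2:=\sigma_{2,1}^2$ is given by~\eqref{eq:sigma}.

\subsection{A martingale representation}

Since the path is connected, $L_t=\int\1{\tau_\ell\le t}\ud\ell$. Let $Z$ be a standard normal variable independent of $W$, and write $r:=d_\HH(x,\ell)$. Lemma~\ref{lem:rep} and the reflection principle give
\[ h_t^\ell(x):=\PP_x(\tau_\ell\le t)=\PP(\sqrt{\Ee_t}\,|Z|\ge\sinh r). \]
By~\eqref{eq:dy}, $\sqrt{\Ee_\infty}Z$ is standard Cauchy, so
\[ h^\ell(x):=\PP_x(\tau_\ell<\infty)=\tfrac2\pi\arccot(\sinh r),\qquad|\nabla h^\ell(x)|=\frac{2}{\pi\cosh r}. \]
For a pair of geodesics we abbreviate $h:=h^\ell$ and $\bar h:=h^{\bar\ell}$, and put $u(x):=\PP_x(\tau_\ell<\infty,\ \tau_{\bar\ell}<\infty)$.

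\begin{lemma}\label{lem:martingale}
It holds that $\sigma^2=\iint\bigl[(u-h\bar h)\,\nabla h\cdot\nabla\bar h\bigr](o)\ud\ell\ud\bar\ell$, and the integral converges absolutely.
\end{lemma}

\begin{proof}
By reflection in $\ell$, $h_t^\ell(x)$ is twice the probability of being across $\ell$ from $x$ at time $t$. So it is smooth for $t>0$ on each side of $\ell$. Let $f_t$ be the density of $\sqrt{\Ee_t}|Z|$, which is non-increasing on $\RP$. Then $|\nabla h_t^\ell(x)|=f_t(\sinh r)\cosh r$, and
\begin{equation}\label{eq:grad}
\int|\nabla h_t^\ell(x)|\ud\ell=2\pi\EE\sqrt{1+\Ee_tZ^2},\qquad\int\nabla h_t^\ell(x)\ud\ell=0.
\end{equation}
The first quantity is bounded for bounded $t$; the second vanishes by rotational symmetry about $x$.

Fix $T<\infty$. It\^o's formula, applied to the martingale $\PP(\tau_\ell\le T\mid B_{s'},\,0\le s'\le s)$, gives
\[ \1{\tau_\ell\le T}-h_T^\ell(o)=\int_0^{T\wedge\tau_\ell}\nabla h^\ell_{T-s}(B_s)\cdot g_s\ud w_s. \]
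Compute the covariance of two such indicators by the It\^o isometry, and integrate over $\ell$ and $\bar\ell$. Fubini's theorem applies by~\eqref{eq:grad}, and yields
\[ \Var L_T=\int_0^T\EE\Bigl|\int\1{\tau_\ell>s}\nabla h^\ell_{T-s}(B_s)\ud\ell\Bigr|^2\ud s. \]
By the second part of~\eqref{eq:grad}, we may replace $\1{\tau_\ell>s}$ by $\1{\tau_\ell\le s}$. Seen from the frame $g_s$, the path $B[0,s]$ is that of a Brownian motion from $o$. Hence
\[ \Var L_T=\int_0^Tv(s,T-s)\ud s,\quad\text{where }v(s,t):=\EE\Bigl|\int\1{\tau_\ell\le s}\nabla h_t^\ell(o)\ud\ell\Bigr|^2. \]

Now let $r=d_\HH(o,\ell)$. For all $t$ we have $f_t(y)\le(2/y)\PP(\sqrt{\Ee_\infty}|Z|\ge y/2)\le C/y^2$. For $t\ge1$ we also have $f_t\le f_1(0)<\infty$, because $\EE\Ee_1^{-1/2}<\infty$. Thus $|\nabla h_t^\ell(o)|\le C/\cosh r$ whenever $r\ge1$ or $t\ge1$. Moreover $\int_{r\le1}|\nabla h_t^\ell(o)|\ud\ell\le2\pi\cosh1$ for all $t$. By Minkowski's inequality,
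\[ \Bigl\|\int\frac{\1{\tau_\ell<\infty}}{\cosh r}\ud\ell\Bigr\|_2\le2\pi\int_0^\infty\sqrt{p_1(r)}\ud r<\infty. \]
So $v$ is bounded. Since $f_t\to f_\infty$ pointwise, dominated convergence shows that, as $s,t\to\infty$,
\[ v(s,t)\to\EE\Bigl|\int\1{\tau_\ell<\infty}\nabla h^\ell(o)\ud\ell\Bigr|^2=\iint[u\,\nabla h\cdot\nabla\bar h](o)\ud\ell\ud\bar\ell, \]
with absolute convergence. This limit must equal $\lim_TT^{-1}\Var L_T=\sigma^2$. Finally, $\int[h\nabla h](o)\ud\ell$ converges absolutely and vanishes by symmetry, so we may subtract $h\bar h$ from $u$.
\end{proof}

\subsection{Reduction to Dirichlet energies}

\begin{lemma}\label{lem:energy}
It holds that $\sigma^2=32\log2-\frac12\iint|\nabla u(o)|^2\ud\ell\ud\bar\ell$.
\end{lemma}

\begin{proof}
Fix $\ell,\bar\ell$ with no common ideal endpoint, and let $\Omega$ be a component of their complement in the Poincar\'e disk. Harmonicity and the integrals below are conformally invariant, so we may use the Euclidean metric.

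The functions $h$ and $\bar h$ are harmonic in $\Omega$. Near an endpoint $\xi$ of $\ell$ we have $|\nabla h(x)|\le C'/|x-\xi|$ and $\bar h(x)\le C'|x-\xi|$, with $C'$ depending on the pair, and similarly at the endpoints of $\bar\ell$. So $h\bar h$ has bounded gradient, and $\nabla h\cdot\nabla\bar h$ is integrable on $\Omega$. The function $h\bar h$ equals $\bar h$ on $\ell$, equals $h$ on $\bar\ell$, and vanishes on the unit circle. By the strong Markov property, $u$ is the harmonic function in $\Omega$ with these boundary values.

Hence $\chi:=h\bar h-u$ is bounded, belongs to $H_0^1(\Omega)$, and satisfies $\Delta\chi=2\nabla h\cdot\nabla\bar h$. Dirichlet's principle and Green's formula give
\[ \int_\Omega|\nabla(h\bar h)|^2-\int_\Omega|\nabla u|^2=\int_\Omega|\nabla\chi|^2=2\int_\Omega(u-h\bar h)\,\nabla h\cdot\nabla\bar h. \]
Sum over the components and apply Lemma~\ref{lem:pairs} to each of the three integrands. With Lemma~\ref{lem:martingale}, this gives
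\[ \sigma^2=\frac12\iint|\nabla(h\bar h)(o)|^2\ud\ell\ud\bar\ell-\frac12\iint|\nabla u(o)|^2\ud\ell\ud\bar\ell, \]
provided that the first term is finite. On expanding $|\nabla(h\bar h)|^2$, the cross term integrates to zero as before. So the first term is the product of
\[ \int h(o)^2\ud\ell=\frac8\pi\int_0^\infty\arccot^2y\ud y=8\log2\quad\text{and}\quad\int|\nabla h(o)|^2\ud\ell=\frac8\pi\int_0^\infty\frac{\mathrm dr}{\cosh r}=4.\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane}}

We apply Lemma~\ref{lem:pairs} with $\Phi=|\nabla u|^2$, so that $J_\parallel$ and $J_\times$ are the total Dirichlet energies of $u$.

\paragraph{Disjoint geodesics.}
The logarithm maps the upper half-plane to the strip $\{(x,\varphi):0<\varphi<\pi\}$. We may take $\ell=\{x=0\}$ and $\bar\ell=\{x=b\}$. Then $h=\frac4\pi\sum_{n\text{ odd}}n^{-1}\ee^{-n|x|}\sin n\varphi$. Put $a_n:=4\ee^{-nb}/(\pi n)$. Solving the three Dirichlet problems gives
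\[ u=\sum_{n\text{ odd}}a_n\sin n\varphi\times\begin{cases}\ee^{nx},&x<0,\\ \cosh(n(x-\frac b2))/\cosh(\frac{nb}2),&0<x<b,\\ \ee^{-n(x-b)},&x>b.\end{cases} \]
By Parseval's identity, each outer region has energy $\frac\pi2\sum_nna_n^2$, and the middle region has energy $\pi\sum_nna_n^2\tanh(nb/2)$. Hence
\[ J_\parallel(b)=\frac{16}\pi\sum_{n\text{ odd}}\frac{\ee^{-2nb}}{n}\Bigl(1+\tanh\frac{nb}2\Bigr)=\frac{32}\pi\sum_{n\text{ odd}}\frac1n\sum_{j\ge2}(-1)^j\ee^{-jnb}. \]
Since $\int_0^\infty\ee^{-\alpha b}\sinh b\ud b=1/(\alpha^2-1)$ for $\alpha>1$, and the resulting series converges absolutely,
\begin{equation}\label{eq:disjoint}
\pi\int_0^\infty J_\parallel(b)\sinh b\ud b=32\sum_{n\text{ odd}}\sum_{j\ge2}\frac{(-1)^j}{n(j^2n^2-1)}.
\end{equation}

\paragraph{Crossing geodesics.}
Place the crossing point at the centre of the Poincar\'e disk, and write points as $\ee^{-s+\mathrm i\varphi}$. A sector of angle $\gamma$ becomes the half-strip $\{s>0,\ 0<\varphi<\gamma\}$, with $\ell$ along $\varphi=0$. For $0<\varphi<\pi$,
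\[ h(s,\varphi)=\frac2\pi\int_0^\infty\frac{\sin\kappa s}{\kappa}\,\phi_\varphi(\kappa)\ud\kappa,\quad\text{where }\phi_\varphi(\kappa):=\frac{\cosh(\kappa(\frac\pi2-\varphi))}{\cosh(\frac{\kappa\pi}2)}. \]
Indeed, the right side is bounded and harmonic, with boundary values $0$ at $s=0$ and $1$ at $\varphi\in\{0,\pi\}$. By symmetry, $u$ takes the values $h(s,\gamma)$ on both long sides of the half-strip, so
\[ u(s,\varphi)=\frac2\pi\int_0^\infty\frac{\sin\kappa s}{\kappa}\,\phi_\gamma(\kappa)\,\frac{\cosh(\kappa(\varphi-\frac\gamma2))}{\cosh(\frac{\kappa\gamma}2)}\ud\kappa. \]
By Plancherel's theorem for the sine and cosine transforms, the energy of $u$ in the sector is
\[ \frac2\pi\int_0^\infty\!\!\int_0^\gamma\phi_\gamma(\kappa)^2\,\frac{\cosh(\kappa(2\varphi-\gamma))}{\cosh^2(\frac{\kappa\gamma}2)}\ud\varphi\ud\kappa=\frac4\pi I(\gamma),\quad\text{where }I(\gamma):=\int_0^\infty\phi_\gamma(\kappa)^2\tanh\frac{\kappa\gamma}2\,\frac{\mathrm d\kappa}\kappa. \]
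There are four sectors, so $J_\times(\gamma)=\frac8\pi(I(\gamma)+I(\pi-\gamma))$. The addition formulae give
\[ \phi_\gamma(\kappa)^2\tanh\frac{\kappa\gamma}2=\Bigl(\tanh\frac{\kappa\gamma}2-\tanh\frac{\kappa\pi}2\Bigr)+\frac{\sinh(\kappa(\pi-\gamma))}{\cosh^2(\frac{\kappa\pi}2)}-\frac{\sinh(\kappa(\pi-2\gamma))}{2\cosh^2(\frac{\kappa\pi}2)}. \]
Each of the three terms is absolutely integrable against $\kappa^{-1}\sin\gamma\ud\kappa\ud\gamma$. The third contributes zero, being odd about $\gamma=\pi/2$. By Frullani's integral and integration by parts, the first contributes
\[ \int_0^\pi\log\frac\gamma\pi\,\sin\gamma\ud\gamma=-\int_0^\pi\frac{1-\cos x}x\ud x. \]
For the second, use $\int_0^\pi\sinh(\kappa(\pi-\gamma))\sin\gamma\ud\gamma=\sinh(\kappa\pi)/(1+\kappa^2)$ and the partial fraction expansion of $\tanh$. It contributes
\[ 2\int_0^\infty\frac{\tanh(\frac{\kappa\pi}2)}{\kappa(1+\kappa^2)}\ud\kappa=\frac8\pi\sum_{n\text{ odd}}\int_0^\infty\frac{\mathrm d\kappa}{(n^2+\kappa^2)(1+\kappa^2)}=4\sum_{n\text{ odd}}\frac1{n(n+1)}=4\log2. \]
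Therefore
\begin{equation}\label{eq:crossing}
\frac\pi2\int_0^\pi J_\times(\gamma)\sin\gamma\ud\gamma=8\int_0^\pi I(\gamma)\sin\gamma\ud\gamma=32\log2-8\int_0^\pi\frac{1-\cos x}x\ud x.
\end{equation}
By Lemma~\ref{lem:pairs}, $\frac12\iint|\nabla u(o)|^2\ud\ell\ud\bar\ell$ is the sum of~\eqref{eq:disjoint} and~\eqref{eq:crossing}. Substituting in Lemma~\ref{lem:energy} gives~\eqref{eq:sigma}. \qed

\appendix
\section{Explicit growth rates}
\label{sec:exact}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
(i) Eldan's formula~\cite[Theorem~1.1]{eldan} states that $\EE|\conv\beta[0,1]|=(\pi/2)^{m/2}/\Gamma(1+m/2)^2$ in $\RR^m$; for $m=1$ this is the reflection principle. In polar coordinates the left side is $|\BB|\EE\varrho_m^m$, so $\EE\varrho_m^m=2^{-m/2}/\Gamma(1+m/2)$. Since $(d-1)F_1(x)=\omega_dx^{d-1}$, identity~\eqref{eq:mean} and the duplication formula give
\[ \EE S_t=\frac{\omega_d2^{-\nu}}{\Gamma(1+\nu)}\EE[\Ee_t^\nu]=\frac{2(2\pi)^\nu}{(d-1)!}\EE[\Ee_t^\nu]. \]
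In the same way, $(d-1)c_{d,1}=2\pi^\nu/((d-2)!\,\Gamma(\nu))=\omega_{d-1}/(d-2)!$. The almost sure limit follows from Theorem~\ref{thm:fluct}.

(ii) Kabluchko~\cite[Proposition~1.4]{kab} computed the Mellin transform of $x\mapsto\PP(xe_1\in\conv\beta[0,1])=\PP(\varrho_m\ge x)$. After the substitution $v=\sinh u$, his formula says that, for $z>\max(0,m-2)$,
\[ \frac{\EE\varrho_m^z}{z}=\frac{2^{z/2}\,\Gamma(\frac m2)\Gamma(\frac{z+1}2)\Gamma(1+\frac{z-m}2)}{\pi^{3/2}\,\Gamma(1+\frac z2)}\int_0^\infty\frac{P_m(u)}{\cosh^{z+1}u}\ud u. \]
Take $z=d-1$ and $m=d-k$, and substitute in~\eqref{eq:c}.

(iii) For $d=3$ we have $\nu=1$ and $\EE\Ee_t=t$, so (i) gives $\EE S_t=2\pi t$. By (ii),
\[ c_{3,0}=2\pi\int_0^\infty\frac{\frac\pi2-\cosh u}{\cosh^3u}\ud u=2\pi\Bigl(\frac{\pi^2}8-1\Bigr), \]
and Theorem~\ref{thm:fluct} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ady} L.~Alili, D.~Dufresne and M.~Yor. Sur l'identit\'e de Bougerol pour les fonctionnelles exponentielles du mouvement brownien avec drift. In \emph{Exponential Functionals and Principal Values Related to Brownian Motion}, Bibl. Rev. Mat. Iberoamericana, Madrid, 1997.

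\bibitem{blw} I.~Berkes, W.~Liu and W.~B. Wu. Koml\'os--Major--Tusn\'ady approximation under dependence. \emph{Ann. Probab.} 42 (2014), 794--817.

\bibitem{bvw} C.~Bhattacharjee, R.~Versendaal and A.~Wade. Perimeter length of the convex hull of Brownian motion in the hyperbolic plane. \emph{J. Appl. Probab.} (2026). Numbering follows arXiv:2502.15340.

\bibitem{bolotin} A.~S. Bolotin. The expected area of the convex hull of hyperbolic Brownian motion. arXiv:2612.09768, 2026.

\bibitem{dufresne} D.~Dufresne. The distribution of a perpetuity, with applications to risk theory and pension funding. \emph{Scand. Actuar. J.} (1990), 39--79.

\bibitem{eldan} R.~Eldan. Volumetric properties of the convex hull of an $n$-dimensional Brownian motion. \emph{Electron. J. Probab.} 19 (2014), no.~45.

\bibitem{hsu} E.~P. Hsu. \emph{Stochastic Analysis on Manifolds}. American Mathematical Society, 2002.

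\bibitem{jo} N.~Jain and S.~Orey. On the range of random walk. \emph{Israel J. Math.} 6 (1968), 373--380.

\bibitem{kab} Z.~Kabluchko. Brownian convex hulls in arbitrary dimension: absorption and intersection probabilities. arXiv:2611.00381, 2026.

\bibitem{ms} P.~Mathieu and A.~Sisto. Deviation inequalities for random walks. \emph{Duke Math. J.} 169 (2020), 961--1036.

\bibitem{my} H.~Matsumoto and M.~Yor. Exponential functionals of Brownian motion, I: Probability laws at fixed time. \emph{Probab. Surv.} 2 (2005), 312--347.

\bibitem{santalo} L.~A. Santal\'o. \emph{Integral Geometry and Geometric Probability}. Addison-Wesley, 1976.

\bibitem{sv} D.~W. Stroock and S.~R.~S. Varadhan. On the support of diffusion processes with applications to the strong maximum principle. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol.~III, 1972, 333--359.

\bibitem{wx} A.~R. Wade and C.~Xu. Convex hulls of planar random walks with drift. \emph{Proc. Amer. Math. Soc.} 143 (2015), 433--445.

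\bibitem{yor} M.~Yor. \emph{Exponential Functionals of Brownian Motion and Related Processes}. Springer, 2001.

\end{thebibliography}

\end{document}
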